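\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\altmid}{\,:\,}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\GL}{\mathrm{GL}}

\title[Relative randomness and cupping]{Van Lambalgen's theorem, relative randomness, and cupping in the Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $A$ is sufficiently random relative to $B$, then $A$ does not help any weaker set to compute $B$. We prove that this property characterizes relative randomness. Let $A$ be Martin-L\"of random, and let $B$ be $2$-random or Turing above $\emptyset'$. Then $A$ is weakly $2$-random relative to $B$ if and only if there is no $C<_T B$ with $B\leq_T A\oplus C$. Hence, if two $2$-random sets are dependent in the sense of van Lambalgen's theorem, however weakly, then each helps to compute the other. Below a $2$-random set, mutual randomness is a property of the Turing order alone. We give a similar characterization of Schnorr randomness relative to oracles above $\emptyset'$. It follows that weak $n$-randomness for $n\geq 3$, arithmetical randomness, and randomness over a model of set theory each consist of Martin-L\"of randomness together with a non-cupping condition. We also show that Martin-L\"of randomness cannot be replaced by Schnorr or computable randomness in the main theorem.
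\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Van Lambalgen's theorem identifies the randomness of a pair with the independence of its two halves.

\begin{theorem}[van Lambalgen \cite{vL}]\label{thm:VL}
The set $B\oplus A$ is Martin-L\"of random exactly when $B$ is Martin-L\"of random and $A$ is Martin-L\"of random relative to $B$.
\end{theorem}

With the usual relativization, this fails for Schnorr and computable randomness \cite{MMNRS,Yu07} and for weak $2$-randomness \cite{BDN}. Miyabe and Rute \cite{MR} recovered the theorem for Schnorr randomness by relativizing tests uniformly, and they proposed this as the right method for every randomness notion. Bauwens \cite{Bau} settled their open question by showing that it does not restore the theorem for computable randomness.

A more basic question lies behind this discussion. Each definition of ``$A$ is random relative to $B$'' hands $B$ to a test, and the definitions differ in how the test may use it. Can relative randomness be recognized without making this choice? We show that it can be read off from the Turing degrees of $A$ and $B$.

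\begin{definition}\label{def:cup}
A set $A$ \df{cups to} $B$ if there is a set $C<_T B$ such that $B\leq_T A\oplus C$. (We do not require that $A\leq_T B$.)
\end{definition}

By a theorem of Sacks \cite{Sacks}, almost no $A$ cups to a given $B$. Our main result is a converse: a random set that fails to be random relative to $B$ does cup to $B$.

\begin{theorem}\label{thm:main-intro}
Let $A$ be Martin-L\"of random. Assume that $B$ is $2$-random or that $B\geq_T\emptyset'$. Then $A$ is weakly $2$-random relative to $B$ if and only if $A$ does not cup to $B$.
\end{theorem}

No independence between $A$ and $B$ is assumed. The only test involved in the hypothesis on $A$ is unrelativized. The theorem also holds for every $B$ that is not $\GL_2$, and for $B_0\oplus Z$ where $B_0$ is arbitrary and $Z$ is sufficiently random (Theorem~\ref{thm:main}). Combining it with Theorem~\ref{thm:VL} gives an order-theoretic form of van Lambalgen's theorem.

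\begin{theorem}\label{thm:VL-cup-intro}
Let $A$ be Martin-L\"of random and let $B$ be $2$-random. If $A\oplus B$ is not Martin-L\"of random, then $A$ cups to $B$. If $A$ and $B$ are computable from a single $2$-random set, then the converse also holds.
\end{theorem}

Relative Schnorr randomness appears when one asks that $C$ be much weaker than $B$.

\begin{theorem}\label{thm:Schnorr-intro}
Let $B\geq_T\emptyset'$. Then $A$ is Schnorr random relative to $B$ if and only if $A$ is Martin-L\"of random and there is no $C$ with $C'\leq_T B\leq_T A\oplus C$.
\end{theorem}

These theorems describe a range of strong randomness notions in terms of Martin-L\"of randomness. For example, a Martin-L\"of random set is weakly $3$-random if and only if it does not cup to $\emptyset'$. It is random over a transitive model of set theory if and only if it cups to no real of the model.

The closest earlier result is due to Downey, Nies, Weber, and Yu \cite{DNWY} and to Hirschfeldt and Miller (see \cite{Nies}): a Martin-L\"of random set is weakly $2$-random if and only if it forms a minimal pair with $\emptyset'$. This relativizes to $B$, but only for sets already known to be Martin-L\"of random relative to $B$, so it cannot detect a failure of independence. Yu \cite{Yu12} characterized Schnorr randomness relative to $\emptyset'$ as Martin-L\"of randomness relative to all low sets. Cupping to $\emptyset'$ goes back to Posner and Robinson \cite{PR}, and Day and Miller \cite{DM} used cupping with random sets to characterize $K$-triviality. Barmpalias, Day, and Lewis-Pye \cite{BDL} proved that every noncomputable $A\leq_T B$ cups to $B$ when $B$ is $2$-random. In our setting $B$ need not compute $A$, and it may have no means of bounding the stages at which the dependence shows itself. For finite strings, a related theme is the theorem of Romashchenko and Zimand \cite{RZ} that mutual information can be turned into a shared secret key by communication.

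Our set $C$ is a list of axioms of the form ``if the oracle lies in $V$, then $B$ begins with $\tau$.'' It contains true axioms, taken from a test that captures $A$, and false ones, which prevent $C$ from computing $B$. The idea of building a functional generically comes from Kumabe--Slaman forcing \cite{SS}, and that of paying for errors with a Solovay test comes from Hirschfeldt and Miller. When $B$ is random we use a version of the measure-risking or ``fireworks'' method \cite{Kurtz,Kautz,RS}. The main new point is that the false axioms can be drawn from one \emph{unrelativized} Solovay test. So $A$ avoids them, whatever it knows about $B$.

The paper is organized as follows. Section~\ref{sec:key} contains the key lemma. In Section~\ref{sec:Schnorr}, as a warm-up, we prove Theorem~\ref{thm:Schnorr-intro}. In Section~\ref{sec:W2R} we prove the main theorem, and in Section~\ref{sec:VL} we derive Theorem~\ref{thm:VL-cup-intro} and the other consequences. Section~\ref{sec:hyp} shows that the hypotheses on $A$ and $B$ cannot be dropped, and that minimal pairs cannot take the place of cupping.

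\section{The key lemma}
\label{sec:key}

We identify sets with elements of $2^\omega$ and write $\mu$ for the fair-coin measure. The books \cite{DH,Nies} contain the background we use. All relativizations are the usual ones.

\begin{definition}
A \df{generalized test relative to $B$} is a sequence $U_0\supseteq U_1\supseteq\cdots$ of uniformly $\Sigma^0_1(B)$ classes with $\mu(U_n)\to 0$. It is a \df{Martin-L\"of test} if $\mu(U_n)\leq 2^{-n}$ for all $n$, and a \df{Schnorr test} if, in addition, $\mu(U_n)$ is uniformly computable from $B$. A set is \df{weakly $2$-random} (resp.\ \df{Martin-L\"of random}, \df{Schnorr random}) \df{relative to $B$} if it lies in $\bigcap_n U_n$ for no generalized (resp.\ Martin-L\"of, Schnorr) test relative to $B$. A set is \df{$2$-random} if it is Martin-L\"of random relative to $\emptyset'$.
\end{definition}

Since $B'$ computes the measures of $\Sigma^0_1(B)$ classes, Schnorr randomness relative to $B'$ implies weak $2$-randomness relative to $B$. The latter implies Martin-L\"of randomness relative to $B$. We need two classical facts.

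\begin{proposition}[See \cite{DH}]\label{prop:classical}\
\begin{enumerate}
\item (Sacks) If $D\not\leq_T C$, then $\mu(\{X\altmid D\leq_T X\oplus C\})=0$.
\item (Solovay) Let $\langle E_i\rangle$ be uniformly $\Sigma^0_1(B)$ with $\sum_i\mu(E_i)<\infty$. If $A$ is Martin-L\"of random relative to $B$, then $A\in E_i$ for only finitely many $i$.
\end{enumerate}
\end{proposition}

The first fact gives the easy direction of the main theorem, for every $B$.

\begin{proposition}\label{prop:easy}
Let $A$ be weakly $2$-random relative to $B$, and let $C,D\leq_T B$. If $D\leq_T A\oplus C$, then $D\leq_T C$. In particular, $A$ does not cup to $B$.
\end{proposition}

\begin{proof}
Let $\Phi^{A\oplus C}=D$, and put $U_n=\{X\altmid \Phi^{X\oplus C}\text{ extends }D\uh n\}$. These classes are nested, uniformly $\Sigma^0_1(B)$, and contain $A$. If $D\not\leq_T C$, then their intersection is null by Sacks's theorem, so they form a generalized test relative to $B$.
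\end{proof}

We now introduce the objects from which $C$ will be built.

\begin{definition}
An \df{axiom} is a pair $(\tau,V)$, where $\tau$ is a nonempty binary string and $V\subseteq 2^\omega$ is clopen. It \df{applies to} $A$ if $A\in V$. A \df{list} is a finite or infinite sequence of axioms, with no consistency requirement. For a list $q$ and a string $\sigma$, let
\begin{align*}
w(q)&=\mu\Big(\bigcup\{V\altmid (\tau,V)\text{ occurs in }q\}\Big),\\
w_\sigma(q)&=\mu\Big(\bigcup\{V\altmid (\tau,V)\text{ occurs in }q\text{ and }\tau\not\preceq\sigma\}\Big).
\end{align*}
\end{definition}

Both weights are subadditive, and $w_\sigma\leq w$. On finite lists they are computable rationals. We code axioms by natural numbers, so that a list can serve as an oracle. For a finite list $q$, the statement $\Phi_e^q(y){\downarrow}$ includes that the computation reads only entries of $q$.

\begin{lemma}\label{lem:decode}
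Let $C$ be an infinite list. Assume that axioms $(\tau,V)$ of $C$ with arbitrarily long $\tau$ apply to $A$, and that all but finitely many of the axioms of $C$ that apply to $A$ have $\tau\prec B$. Then $B\leq_T A\oplus C$.
\end{lemma}

\begin{proof}
Given $x$, use $A\oplus C$ to find an axiom $(\tau,V)$ of $C$ with $|\tau|\geq x$ and $A\in V$. If $x$ is larger than the lengths of the finitely many exceptions, then $\tau\uh x=B\uh x$.
\end{proof}

\begin{definition}
A \df{frame} is a tuple $F=(e,p,\sigma,\delta,\varepsilon)$, where $e\in\mathbb N$, $p$ is a finite list, $\sigma$ is a binary string, and $0<\varepsilon\leq\delta$ are rationals. A list $q$ \df{fits} $F$ if
\[ w(q)\leq\delta\qquad\text{and}\qquad w_\sigma(q)\leq\varepsilon. \]
The frame is \df{loose} if $\varepsilon=\delta$. It is \df{tight} if $\varepsilon=\min\{\delta,2^{-\langle e,p,\sigma,\delta\rangle}\}$, where $\langle\cdot\rangle$ is a fixed computable injective coding by natural numbers.
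\end{definition}

One should think of $p$ as the part of $C$ built so far, and of $\sigma$ as a known initial segment of $B$. An axiom with $\tau\preceq\sigma$ is then certainly true. The number $\varepsilon$ bounds the weight of the axioms that might be false.

\begin{lemma}[Key lemma]\label{lem:key}
Let $\psi$ be a partial computable function that assigns to a frame $F$ at most two finite lists, each of which fits $F$. Let $A$ be Martin-L\"of random. Then for all but finitely many tight frames $F=(e,p,\sigma,\delta,\varepsilon)$ in the domain of $\psi$, every axiom $(\tau,V)$ that occurs in a list of $\psi(F)$ and applies to $A$ has $\tau\preceq\sigma$.
\end{lemma}

\begin{proof}
For a tight frame $F$, let $E_F$ be the union of the sets $V$ such that $(\tau,V)$ occurs in a list of $\psi(F)$ and $\tau\not\preceq\sigma$. If $\psi(F)$ is undefined, then $E_F$ is empty. The classes $E_F$ are uniformly $\Sigma^0_1$, and
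\[ \mu(E_F)\leq 2\varepsilon\leq 2\cdot 2^{-\langle e,p,\sigma,\delta\rangle}. \]
A tight frame is determined by $(e,p,\sigma,\delta)$, so $\sum_F\mu(E_F)<\infty$. By Solovay's theorem, $A$ lies in only finitely many $E_F$.
\end{proof}

Both of our constructions have the following form. Fix $B$ and a generalized test $\langle U_n\rangle$ relative to $B$. Write $U_n=\bigcup_s U_{n,s}$, where the sets $U_{n,s}$ are clopen, increasing in $s$, and uniformly computable from $B$. A list is built in stages $s=0,1,2,\dots$. During stage $s$ we may choose finitely many frames. In each of them, $p$ is the list built so far and $\sigma=B\uh s$. Directly after choosing a frame, we may append a finite list that fits it. Such a list is called a \df{decoy}.

Every stage $s$ ends with the \df{honest step}. Starting from $n(0)=0$, let $n(s+1)$ be the least $n\geq\max\{n(s),s+1\}$ such that $2^{-n}\leq\varepsilon/2$ for every frame chosen so far. Then, for $x=1,\dots,s+1$, append the axiom $(B\uh x,V)$, where $V$ is the part of $U_{n(x),s}$ not covered by the earlier honest axioms for $x$. Let $h_s$ be the list of all honest axioms appended at stage $s$ or later.

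\begin{lemma}\label{lem:honest}
Assume that every stage is completed.
\begin{enumerate}
\item If $A\in\bigcap_n U_n$, then for each $x\geq1$ some honest axiom $(B\uh x,V)$ applies to $A$.
\item $\lim_s w(h_s)=0$.
\item Let $F=(e,p,\sigma,\delta,\varepsilon)$ be chosen at a stage $s$ with $w(h_s)\leq\delta/2$. Assume that $F$ is loose or that $\langle U_n\rangle$ is a Martin-L\"of test. Let $p\cat q$ be the list at some later time, and assume that the weights $w$ of the decoys in $q$ sum to at most $\varepsilon/2$. Then $q$ fits $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets in the honest axioms for $x$ have union $U_{n(x)}$.

(2) Fix $x_0$. The honest axioms for all $x\geq x_0$ have their sets inside $U_{n(x_0)}$. For $x<x_0$ and $s\geq x_0$, the axioms of $h_s$ for $x$ have their sets inside $U_{n(x)}\setminus U_{n(x),s-1}$, whose measure tends to $0$ with $s$. So $\limsup_s w(h_s)\leq\mu(U_{n(x_0)})$, and this tends to $0$ with $x_0$.

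(3) We first check that $w_\sigma(h_s)\leq\varepsilon/2$. If $F$ is loose, this follows from $w_\sigma\leq w$. Now let $\langle U_n\rangle$ be a Martin-L\"of test. Since $\sigma=B\uh s$, only the axioms for $x>s$ contribute to $w_\sigma(h_s)$. Their sets lie in $U_{n(s+1)}$. The number $n(s+1)$ is chosen after $F$, so this class has measure at most $\varepsilon/2$. Adding the decoys gives $w(q)\leq\delta/2+\varepsilon/2\leq\delta$ and $w_\sigma(q)\leq\varepsilon$.
\end{proof}

\begin{remark}
A frame needs both of its bounds. The key lemma requires a bound that is tiny compared with the description of $p$. But the honest axioms for small $x$ can never be switched off, since we do not know when $A$ will enter $U_{n(x)}$, and their remaining weight may exceed every such bound. So they are controlled only by the larger number $\delta$, which will be fixed before $p$ is.
\end{remark}

\section{Cupping and relative Schnorr randomness}
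\label{sec:Schnorr}

We begin with Theorem~\ref{thm:Schnorr-intro}. Here $B$ can both answer $\Sigma^0_1$ questions and recognize when $w(h_s)$ is small, so no requirement is ever injured.

\begin{proof}[Proof of Theorem~\ref{thm:Schnorr-intro}]
($\Rightarrow$) Let $A$ be Schnorr random relative to $B$. Since $B\geq_T\emptyset'$, the set $A$ is Martin-L\"of random. Assume that $C'\leq_T B$ and $\Phi^{A\oplus C}=B$. The classes $U_n=\{X\altmid\Phi^{X\oplus C}\text{ extends }B\uh n\}$ are $\Sigma^0_1(C)$, with indices computable from $B$. Hence their measures are uniformly computable from $B$. Since $B\not\leq_T C$, these measures tend to $0$ by Sacks's theorem. A $B$-computable subsequence is therefore a Schnorr test relative to $B$ that captures $A$, a contradiction.

($\Leftarrow$) Let $A$ be Martin-L\"of random, and let $A\in\bigcap_nU_n$ for a Schnorr test $\langle U_n\rangle$ relative to $B$. We build a list $C$ as in Section~\ref{sec:key}. At the start of a stage $s\geq1$, the real
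\[ b_s=2^{-s}+\sum_{x=1}^{s}\mu\big(U_{n(x)}\setminus U_{n(x),s-1}\big) \]
is computable from $B$, uniformly in $s$, and $w(h_s)\leq b_s$. The term for $x$ is at most $2^{-x}$ and tends to $0$ with $s$. Hence $b_s\to0$.

We choose one frame $F_e$ for each $e$, in order and at different stages. Assume that $F_0,\dots,F_{e-1}$ have been chosen, with last entries $\varepsilon_0,\dots,\varepsilon_{e-1}$. Let
\[ \delta_e=2^{-e-2}\min\{1,\varepsilon_0,\dots,\varepsilon_{e-1}\}. \]
Perform only honest steps until a stage $s$ at which an approximation of $b_s$ to within $2^{-s}$ certifies that $b_s<\delta_e/2$. At that stage choose the tight frame $F_e=(e,p,B\uh s,\delta_e,\varepsilon_e)$. Ask $\emptyset'$ whether some finite list $q$ fits $F_e$ and satisfies $\Phi_e^{p\cat q}(e){\downarrow}$. If so, append as a decoy the first such $q$ found by a fixed computable search.

The construction is computable from $B$. If the answer for $e$ is yes, then $e\in C'$. Assume that it is no. The later decoys have total weight at most $\sum_{i>e}2^{-i-2}\varepsilon_e\leq\varepsilon_e/2$. By Lemma~\ref{lem:honest}(3), every $q$ with $p\cat q\prec C$ fits $F_e$, so $e\notin C'$. Therefore $C'\leq_T B$.

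Apply the key lemma to the search. Each $F_e$ is tight and has $\sigma\prec B$. So in all but finitely many decoys, every axiom $(\tau,V)$ that applies to $A$ has $\tau\prec B$. Each decoy is finite, and all honest axioms have $\tau\prec B$. By Lemmas~\ref{lem:honest}(1) and~\ref{lem:decode}, we have $B\leq_T A\oplus C$.
\end{proof}

\section{Cupping and relative weak $2$-randomness}
\label{sec:W2R}

Recall that $B$ is $\GL_2$ if $B''\equiv_T(B\oplus\emptyset')'$. We consider two hypotheses on $B$.
\begin{itemize}
\item[(N)] $B$ is not $\GL_2$.
\item[(R)] $B\equiv_T B_0\oplus Z$, where $Z$ is Martin-L\"of random relative to $B_0\oplus\emptyset'$.
\end{itemize}
Every $B\geq_T\emptyset'$ satisfies (N). Every $2$-random $B$ satisfies (R), with $B_0=\emptyset$. Each hypothesis implies that $B$ is not computable. The next theorem therefore contains Theorem~\ref{thm:main-intro}.

\begin{theorem}\label{thm:main}
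Let $A$ be Martin-L\"of random, and let $B$ satisfy (N) or (R). The following are equivalent.
\begin{enumerate}
\item $A$ is weakly $2$-random relative to $B$.
\item For all $C,D\leq_T B$, if $D\leq_T A\oplus C$ then $D\leq_T C$.
\item $A$ does not cup to $B$.
\end{enumerate}
Moreover, if these fail, then for every noncomputable $D\leq_T B$ there is a $C\leq_T B$ with $D\not\leq_T C$ and $B\leq_T A\oplus C$.
\end{theorem}

Condition (2) says that $A\oplus C$ and $B$ have infimum $C$ whenever $C\leq_T B$. In lattice-theoretic terms, the degrees of $A$ and $B$ form a modular pair. The same condition is used to define independence in model theory \cite{Adler}. The theorem will follow from this proposition.

\begin{proposition}\label{prop:construction}
Let $B$ satisfy (N) or (R), let $D\leq_T B$ be noncomputable, and let $\langle U_n\rangle$ be a generalized test relative to $B$.
\begin{enumerate}
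\item[(a)] If $\langle U_n\rangle$ is a Martin-L\"of test, then there is a $C\leq_T B$ with $D\not\leq_T C$ such that $B\leq_T A\oplus C$ for every Martin-L\"of random $A\in\bigcap_nU_n$.
\item[(b)] In general, there is a $C\leq_T B$ with $D\not\leq_T C$ such that $B\leq_T A\oplus C$ for every $A\in\bigcap_nU_n$ that is Martin-L\"of random relative to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is the case $D=B$. Assume that (1) fails, and let $D\leq_T B$ be noncomputable. If $A$ is not Martin-L\"of random relative to $B$, apply part (a) to a Martin-L\"of test relative to $B$ that captures $A$. Otherwise apply part (b) to a generalized test relative to $B$ that captures $A$. This proves the last assertion. Taking $D=B$ shows that (3) fails.
\end{proof}

\subsection{The construction}

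We use one construction for both parts of Proposition~\ref{prop:construction}. For part (a) all frames are tight, and for part (b) all frames are loose.

A \df{splitting} for a frame $F=(e,p,\sigma,\delta,\varepsilon)$ is a triple $(y,q_0,q_1)$ such that $q_0$ and $q_1$ are finite lists that fit $F$ and
\[ \Phi_e^{p\cat q_0}(y){\downarrow}=0,\qquad \Phi_e^{p\cat q_1}(y){\downarrow}=1. \]
Fix a computable search that, given $F$, returns a splitting if there is one and otherwise runs forever. It uses no oracle and takes at least one step. Call $F$ \df{barren} if it has no splitting.

Requirement $e$ is that $\Phi_e^C\neq D$. It works in \df{rounds}, each with its own frame, and it keeps a \df{counter} $r_e$, which starts at $0$. The construction depends on a $B$-computable function $g$ with $g(s)\geq s$, and on a $B$-computable rule that gives each new round a \df{waiting time} in $\mathbb N\cup\{\infty\}$. We specify these in Section~\ref{sub:timing}.

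At stage $s$, take $e=0,\dots,s$ in order, skipping those that have already acted, and do the following.
\begin{enumerate}
\item Assume that $e$ is in a round with frame $F=(e,p,\sigma,\delta,\varepsilon)$, and let $p\cat q$ be the list built so far. If $q$ does not fit $F$, end the round and add $1$ to $r_e$. If $q$ fits $F$ and the search on $F$ halts within $g(s)$ steps, end the round without changing $r_e$.
\item If $e$ is now not in a round, begin one. Let $p$ be the list built so far, and let
\[ \delta=2^{-e-2}\min\{1,\varepsilon_0,\dots,\varepsilon_{e-1}\}, \]
where $\varepsilon_i$ is the last entry of the most recent frame of requirement $i$. Choose the frame $F=(e,p,B\uh s,\delta,\varepsilon)$, tight or loose as appropriate. Run the search on $F$ for the waiting time of this round. If it returns $(y,q_0,q_1)$, append the decoy $q_{1-D(y)}$. In this case we say that $e$ \df{acts}.
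\end{enumerate}
Then end the stage with the honest step.

Call the run \df{good} if every stage is completed, and every requirement whose counter is eventually constant begins only finitely many rounds.

\begin{lemma}\label{lem:good}
The list $C$ built by a good run satisfies the conclusion of Proposition~\ref{prop:construction}.
\end{lemma}

\begin{proof}
Clearly $C\leq_T B$. We first show by induction that each requirement $e$ begins only finitely many rounds. Take a stage after which no $i<e$ begins a round. After this stage no $i<e$ acts, and all new frames of $e$ have the same $\delta$. By Lemma~\ref{lem:honest}(2), we have $w(h_s)\leq\delta/2$ for all large $s$.

Consider a round of $e$ that begins at such a large stage, with frame $F=(e,p,\sigma,\delta,\varepsilon)$, and in which $e$ does not act. While this round lasts, only requirements $i>e$ append decoys. Each does so at most once, directly after choosing a frame, and its decoy has weight at most $2^{-i-2}\varepsilon$. These weights sum to at most $\varepsilon/2$. By Lemma~\ref{lem:honest}(3), the list added after $p$ fits $F$ throughout the round. So the round does not increase $r_e$. Hence $r_e$ is eventually constant, and since the run is good, $e$ begins only finitely many rounds.

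Next we show that $\Phi_e^C\neq D$. If $e$ acts, then $\Phi_e^C(y)=1-D(y)$ for the argument $y$ of the splitting. Otherwise $e$ has a last round, which never ends. Let $F=(e,p,\sigma,\delta,\varepsilon)$ be its frame. Then every $q$ with $p\cat q\prec C$ fits $F$. Also $F$ is barren, because $g(s)\geq s$. Assume that $\Phi_e^C=D$. Given $y$, search for a finite list $q$ that fits $F$ and satisfies $\Phi_e^{p\cat q}(y){\downarrow}\in\{0,1\}$. Some such $q$ gives the value $D(y)$, and all of them give the same value because $F$ is barren. So $D$ is computable, a contradiction.

Finally, let $A\in\bigcap_nU_n$. By Lemmas~\ref{lem:honest}(1) and~\ref{lem:decode}, it is enough to show that only finitely many decoys contain an axiom $(\tau,V)$ with $A\in V$ and $\tau\not\prec B$.

In part (a), different decoys come from different tight frames, all of which have $\sigma\prec B$. Since $A$ is Martin-L\"of random, the key lemma, applied to the search for splittings, gives the claim.

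In part (b), let $E_e$ be the union of the sets in the decoy of requirement $e$, and let $E_e$ be empty if $e$ never acts. These classes are uniformly $\Sigma^0_1(B)$, and $\mu(E_e)\leq 2^{-e-2}$. Since $A$ is Martin-L\"of random relative to $B$, it lies in only finitely many of them.
\end{proof}

\subsection{Obtaining a good run}\label{sub:timing}

The next two lemmas complete the proof of Proposition~\ref{prop:construction}. Both use the fact that a round with a barren frame can end only by increasing the counter.

\begin{lemma}\label{lem:N}
If $B$ satisfies (N), then $g$ and the waiting times can be chosen so that the run is good.
\end{lemma}

\begin{proof}
Give a round that begins at stage $s$ the waiting time $g(s)$. Then every stage is completed.

The run depends on $g$ only through finitely many answers at each stage, each saying whether a search halts in time. Consider all ways of giving these answers in which the answer is never yes for a barren frame. They produce finitely many runs of stages $0,\dots,s$, and $B\oplus\emptyset'$ can list these runs. So there is an $f\leq_T B\oplus\emptyset'$ such that the search halts within $f(s)$ steps on every non-barren frame that occurs in one of them.

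Since $B$ is not $\GL_2$, no function computable from $B\oplus\emptyset'$ dominates all $B$-computable functions (see \cite{JP}). Choose $g\leq_T B$ with $g(s)\geq s$ for all $s$ and $g(s)\geq f(s)$ for infinitely many $s$.

Assume that $r_e$ is constant from stage $s_0\geq e$ on, and take $s>s_0$ with $g(s)\geq f(s)$. At stage $s$, every search on a non-barren frame halts in time. So by the end of this stage, either $e$ has acted or it is in a round with a barren frame. In the second case that round never ends, since $r_e$ does not change. In both cases $e$ begins no further round.
\end{proof}

\begin{lemma}\label{lem:R}
If $B$ satisfies (R), then $g$ and the waiting times can be chosen so that the run is good.
\end{lemma}

\begin{proof}
We may assume that $B=B_0\oplus Z$. Let $g(s)=s$, and fix a parameter $c\geq1$. Arrange that the construction reads $Z$ from left to right, so that at every moment it has read exactly some finite initial segment of $Z$.

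When requirement $e$ begins a round with $r_e=r$, it first chooses its frame, and then reads the next $c+e+r$ unread bits of $Z$. Call this a \df{toss} of type $(e,r)$. If all these bits are $0$, the toss is \df{heads} and the waiting time is $\infty$. Otherwise it is \df{tails} and the waiting time is $0$.

We may run the same program with any $W\in2^\omega$ in place of $Z$. For $W\neq Z$, the reductions that compute $D$ and $U_{n,s}$ may diverge. This only stops the run and does not affect the estimates below.

Let $R_{c,e,r}$ be the set of strings $\rho$ such that the run on $\rho$ reaches a toss of type $(e,r)$ with a barren frame, having read exactly $\rho$ just before the toss. These sets are uniformly c.e.\ in $B_0\oplus\emptyset'$. In any run there is at most one toss of type $(e,r)$ with a barren frame, because the next round of $e$ has a larger counter. So $R_{c,e,r}$ is prefix-free. Let
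\[ S_c=\bigcup_{e,r}\ \bigcup_{\rho\in R_{c,e,r}}[\rho\cat 0^{c+e+r}]. \]
The classes $S_c$ are uniformly $\Sigma^0_1(B_0\oplus\emptyset')$, and
\[ \mu(S_c)\leq\sum_{e,r}2^{-c-e-r}=2^{2-c}. \]
By Solovay's theorem there is a $c$ with $Z\notin S_c$. Fix this $c$. In the run on $Z$, no toss with a barren frame is heads. So every stage is completed, and a requirement that tosses heads acts.

Now fix $e$ and $r$, and let $T_k$ be the class of those $W$ whose run has at least $k$ tosses of type $(e,r)$, the first $k$ of which are tails. These classes are uniformly $\Sigma^0_1(B_0)$. Each toss uses unread bits, so
\[ \mu(T_k)\leq(1-2^{-c-e-r})^k. \]
Hence $Z\notin T_k$ for some $k$. It follows that the run on $Z$ has only finitely many tosses of type $(e,r)$. So a requirement whose counter is eventually constant begins only finitely many rounds.
\end{proof}

\begin{remark}
In the usual fireworks argument, a hidden random number decides in advance which round will wait. Nothing can be hidden here, since the honest axioms reveal longer and longer initial segments of $B$ to $C$. This is why each round makes a fresh toss, after its frame is fixed. The counter is needed because a barren round can be ended by honest axioms, an unbounded number of times.
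\end{remark}

\section{Van Lambalgen's theorem and strong randomness notions}
\label{sec:VL}

\subsection{Independence}

We now prove Theorem~\ref{thm:VL-cup-intro}. Its first half holds with one set $C$ that works for all $A$.

\begin{corollary}\label{cor:VL}
Let $B$ be $2$-random.
\begin{enumerate}
\item There is a $C<_T B$ such that $B\leq_T A\oplus C$ for every Martin-L\"of random $A$ for which $A\oplus B$ is not Martin-L\"of random.
\item If $A\oplus B$ is $2$-random, then $A$ does not cup to $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By van Lambalgen's theorem, no such $A$ is Martin-L\"of random relative to $B$. Apply Proposition~\ref{prop:construction}(a) with $D=B$ to a universal Martin-L\"of test relative to $B$.

(2) By van Lambalgen's theorem relative to $\emptyset'$, the set $A$ is Martin-L\"of random relative to $B\oplus\emptyset'$. Since $B$ is $2$-random, we have $B'\equiv_T B\oplus\emptyset'$ \cite{Kautz}. So $A$ is weakly $2$-random relative to $B$, and Proposition~\ref{prop:easy} applies.
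\end{proof}

Miller and Yu \cite{MY} proved that a Martin-L\"of random set that is computable from a $2$-random set is itself $2$-random. This closes the gap between the two parts of the corollary.

\begin{corollary}\label{cor:exchange}
Let $A$ and $B$ be Martin-L\"of random sets computable from a single $2$-random set. The following are equivalent.
\begin{enumerate}
\item $A\oplus B$ is Martin-L\"of random.
\item $A$ does not cup to $B$.
\item $B$ does not cup to $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem of Miller and Yu, $A$ and $B$ are $2$-random, and (1) implies that $A\oplus B$ is $2$-random. So (1) and (2) are equivalent by Corollary~\ref{cor:VL}. Condition (1) is symmetric in $A$ and $B$.
\end{proof}

The equivalence of (2) and (3) is an exchange law for the Turing order on these degrees. It is the form that the symmetry in van Lambalgen's theorem takes once tests are removed from the statement.

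\subsection{Strong randomness notions}

A set is \df{weakly $n$-random}, for $n\geq2$, if it lies in no null $\Pi^0_n$ class. A $\Sigma^0_{n+1}$ class can be effectively covered by a $\Sigma^0_1(\emptyset^{(n)})$ class of arbitrarily close measure (Kurtz \cite{Kurtz}, Kautz \cite{Kautz}; see \cite{DH}). Hence weak $(n+2)$-randomness is the same as weak $2$-randomness relative to $\emptyset^{(n)}$. Theorems~\ref{thm:main-intro} and~\ref{thm:Schnorr-intro} now give the following.

\begin{corollary}\label{cor:weak-n}
Let $A$ be Martin-L\"of random.
\begin{enumerate}
\item For $n\geq1$, the set $A$ is weakly $(n+2)$-random if and only if it does not cup to $\emptyset^{(n)}$.
\item $A$ is Schnorr random relative to $\emptyset'$ if and only if there is no low set $C$ with $\emptyset'\leq_T A\oplus C$.
\end{enumerate}
\end{corollary}

A \df{jump ideal} is a nonempty class of sets that is closed under $\oplus$, under the Turing jump, and downward under $\leq_T$.

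\begin{corollary}\label{cor:ideal}
Let $\mathcal I$ be a jump ideal. Then $A$ is Martin-L\"of random relative to every member of $\mathcal I$ if and only if $A$ is Martin-L\"of random and cups to no member of $\mathcal I$.
\end{corollary}

\begin{proof}
($\Rightarrow$) Let $B\in\mathcal I$. Then $A$ is Martin-L\"of random relative to $B'$, and so it is weakly $2$-random relative to $B$. Apply Proposition~\ref{prop:easy}.

($\Leftarrow$) Let $B\in\mathcal I$. Since $A$ does not cup to $B'$, it is weakly $2$-random relative to $B'$ by Theorem~\ref{thm:main-intro}. So it is Martin-L\"of random relative to $B$.
\end{proof}

Taking for $\mathcal I$ the arithmetical sets, the hyperarithmetical sets, or the reals of a transitive model of ZFC, we obtain characterizations of arithmetical randomness, of $\Delta^1_1$-randomness, and of randomness over the model in Solovay's sense.

\section{Remarks on the hypotheses}
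\label{sec:hyp}

\subsection{Schnorr and computable randomness}

The key lemma uses the Martin-L\"of randomness of $A$, since the search for splittings need not halt. Neither of the weaker notions studied in \cite{MR} can be used instead. (Recall that computable randomness implies Schnorr randomness.)

\begin{proposition}\label{prop:CR}
For every $B$ there is a computably random set that is not Martin-L\"of random and does not cup to $B$.
\end{proposition}

\begin{proof}
We build a function $H\in\mathbb N^{\mathbb N}$ by Hechler forcing with computable bounds. A condition is a pair $(\rho,f)$, where $\rho\in\mathbb N^{<\omega}$ and $f$ is a computable function. A string $\rho'\succeq\rho$ is allowed by $(\rho,f)$ if $\rho'(i)\geq f(i)$ whenever $|\rho|\leq i<|\rho'|$. An extension of $(\rho,f)$ is a condition $(\rho',f')$ with $\rho'$ allowed and $f'\geq f$. A sufficiently generic $H$ dominates every computable function, so it has high degree.

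Fix $C<_T B$, an index $e$, and a condition. If some allowed $\rho'$ gives $\Phi_e^{\rho'\oplus C}(y){\downarrow}\neq B(y)$ for some $y$, extend to it. Otherwise there is a $y$ for which no allowed string gives a convergent computation, since if not, $C$ would compute $B$. In both cases we force $\Phi_e^{H\oplus C}\neq B$. There are countably many pairs $(C,e)$, so a sufficiently generic $H$ does not cup to $B$.

Nies, Stephan, and Terwijn \cite{NST} showed that every high degree contains a computably random set that is not Martin-L\"of random. Take such a set in the degree of $H$.
\end{proof}

\subsection{Minimal pairs}

The case $C=\emptyset$ of Theorem~\ref{thm:main}(2) says that $A$ and $B$ form a minimal pair. This case alone does not imply independence. The reason is the observation of G\'acs and K\"orner \cite{GK} that correlation need not yield common information. We include the short argument.

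\begin{proposition}\label{prop:minimal-pair}
There are $2$-random sets $A$ and $B$ that form a minimal pair, although $A\oplus B$ is not Martin-L\"of random.
\end{proposition}

\begin{proof}
Choose $A$ according to $\mu$, and obtain $B$ by flipping each bit of $A$ independently with probability $1/4$. Almost surely both sets are $2$-random, and they agree with limiting frequency $3/4$, so their join is not Martin-L\"of random. Expanding in Walsh functions gives Witsenhausen's inequality \cite{Wit}
\[ \operatorname{Cov}(f(A),g(B))\leq\tfrac12\sqrt{\operatorname{Var}f(A)\cdot\operatorname{Var}g(B)} \]
for bounded Borel functions $f$ and $g$. It remains true after conditioning on the first $k$ bits of both sets.

Assume that, with positive probability, $\Phi^A$ and $\Psi^B$ are total, equal, and noncomputable. By the martingale convergence theorem, we may condition on finitely many bits so that this probability is at least $0.99$. By Sacks's theorem, each noncomputable value of $\Phi^A$ has probability $0$. So there is a Borel class $S$ such that $\Phi^A\in S$ with probability exactly $1/2$. Let $f$ and $g$ be the indicators of $\Phi^A\in S$ and $\Psi^B\in S$. Their covariance is at least $0.49-0.5\cdot0.51>1/8$, which contradicts the inequality. So almost surely $A$ and $B$ form a minimal pair.
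\end{proof}

\subsection{The oracle}

Some hypothesis on $B$ is necessary. Let $B$ have minimal degree with $B\not\leq_T\emptyset'$, and let $A\leq_T\emptyset'$ be Martin-L\"of random. Then $A$ is not weakly $2$-random, and it does not cup to $B$. Still, Theorem~\ref{thm:main} says something about every oracle $B_0$. If a Martin-L\"of random set is not weakly $2$-random relative to $B_0$, then it cups to $B_0\oplus Z$ for almost every $Z$.

We have not determined exactly which oracles $B$ satisfy the conclusion of Theorem~\ref{thm:main}. In particular, we do not know whether all Martin-L\"of random oracles do. Also, the notion that cupping captures is relative weak $2$-randomness. We obtain an exact characterization of relative Martin-L\"of randomness only in situations like that of Corollary~\ref{cor:exchange}, where the two notions agree.

\end{document}
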